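\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hf}{\tfrac12}

\title{\bf M-theory Cosmology without Sources:\\ Octonions, Hamming Code, Flat $G_2$ Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Octonion superpotentials on twisted 7-tori have been proposed as the M-theory origin of the $\alpha$-attractor targets $3\alpha=1,\dots,7$. We show that these superpotentials require sources, because the Jacobi identities leave at least four flat directions. We then construct source-free vacua of 11d supergravity with fewer moduli, using finite groups of octonion automorphisms as holonomy groups. We prove that a flat $\cN=1$ quotient $\TT^7/\Gamma$ with at most three bulk moduli has $K=-\sum_a n_a\log(T_a+\overline T_a)$ with $(n_a)=(7)$, $(6,1)$, $(4,3)$, $(4,2,1)$ or $(3,3,1)$, and we construct all five cases. The last two are realized on smooth compact manifolds, where the three moduli are the only massless scalars. No smooth flat $\cN=1$ compactification has fewer. After a phenomenological uplift, the $(4,2,1)$ manifold alone gives stable inflation for each of the seven B-mode targets.
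\end{abstract}

\tableofcontents
\parskip 5pt

\section{Introduction}\label{intro}

Ferrara and Kallosh observed that maximal supersymmetry singles out seven $\alpha$-attractor models of inflation \cite{KLR}, with $3\alpha=1,\dots,7$ \cite{FK}. The reason is that M-theory on $\TT^7/\Z_2^3$ has seven bulk moduli with
\be
K=-\sum_{i=1}^7\log(T^i+\overline T^i)\,. \label{K7}
\ee
If the moduli are identified in groups of $n_1,\dots,n_k$, one is left with
\be
K=-\sum_{a=1}^k n_a\log(T_a+\overline T_a)\,,\qquad \sum_a n_a=7\,, \label{split}
\ee
and inflation along $T_a$ has $3\alpha=n_a$. We call \eqref{split} the $(n_1,\dots,n_k)$ split. The identification was postulated in \cite{FK} and enforced by phenomenological terms in \cite{KLWY17,KLRY}.

Gunaydin, Kallosh, Linde and Yamada \cite{GKLY} proposed to derive it from M-theory. They used the superpotential $W=\hf M_{ij}T^iT^j$ of a twisted 7-torus \cite{DP}, with $M_{ij}$ built from the octonions and the Hamming code. Their main result is a set of four superpotentials whose Minkowski vacua have the splits $(7)$, $(6,1)$, $(5,2)$ and $(4,3)$. The Jacobi identities of the twist were not imposed. When these fail, the background needs smeared Kaluza-Klein monopole sources \cite{DG}, and the 4d vacuum does not by itself give an 11d geometry.

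The closest later result that we know of is in type IIB theory. Kallosh, Linde, Wrase and Yamada \cite{IIB} found the splits $(7)$ and $(4,2,1)$ with all tadpole conditions satisfied, using non-geometric fluxes on an orientifold. They did not obtain vacua with two flat directions, and reached the remaining targets by merging the factors of $(4,2,1)$ in the inflaton potential. Both \cite{GKLY} and \cite{IIB} work in a 7-moduli truncation.

Here we use the octonions and the code to define the compact space itself. We take $X=\TT^7/\Gamma$, where $\Gamma\subset G_2$ is a finite non-abelian group with no invariant vector. There is no flux and no twist. The unwanted moduli do not have to be made heavy, since they are absent. Our results are the following.

\begin{enumerate}
\item A twisted torus that obeys the Jacobi identities has at least four flat directions in any supersymmetric Minkowski vacuum. All four superpotentials of \cite{GKLY} therefore need sources.
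\item The quotients $\TT^7/\Gamma$ with at most three bulk moduli have exactly the splits
\be
(7)\,,\quad (6,1)\,,\quad (4,3)\,,\quad (4,2,1)\,,\quad (3,3,1)\,. \label{list}
\ee
Three of the four models of \cite{GKLY} are thus realized by explicit flat orbifolds. The fourth cannot be: $n_a=5$ does not occur for any $\Gamma$, with any number of moduli.
\item The splits $(4,2,1)$ and $(3,3,1)$ occur on \emph{smooth compact manifolds}, where the three moduli are the complete massless scalar spectrum. A smooth flat manifold cannot have fewer than three.
\item The $(4,2,1)$ manifold supports all seven targets, with an analytic proof of stability of the inflationary trajectories.
\end{enumerate}

The third result is the main one. It places the geometry behind the seven targets in a nonsingular, source-free solution of 11d supergravity, with no massless field discarded. We do not know of an earlier smooth $\cN=1$ Minkowski compactification of M-theory with as few as three moduli. As in \cite{GKLY,IIB}, the inflaton potential is phenomenological. What is derived from eleven dimensions is the number of moduli and their kinetic terms.

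Non-abelian quotients of $\TT^7$, including ones with $\CC^3/\Z_7$ singularities, go back to Joyce \cite{Joyce,JoyceBook}. Barrett and Lukas \cite{BL} computed K\"ahler potentials for a class of them. We do not claim that the orbifold groups used below are new. Free actions of $\Z_2^3$, which leave seven moduli, appear in \cite{DP}, and flat $G_2$ manifolds with cyclic holonomy were studied in \cite{Tol}. The removal of moduli by a free quotient has recently been used to build non-supersymmetric Casimir vacua \cite{ABM,ABBM}.

Sec.~\ref{sec2} collects the background, and Sec.~\ref{sec3} deals with twisted tori. The orbifolds are constructed in Sec.~\ref{sec4} and the smooth manifolds in Sec.~\ref{sec5}. In Sec.~\ref{sec6} we show that the list \eqref{list} is complete. Secs.~\ref{sec7} and \ref{sec8} are devoted to cosmology, and Sec.~\ref{sec9} is a summary. The lower bounds on the number of moduli are proved in the appendices.

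\section{Background on octonions, the Hamming code and flat quotients}\label{sec2}

\noindent{\it Octonions and $G_2$}

\noindent We use the Cartan-Schouten-Coxeter convention \cite{Coxeter}, $e_ie_{i+1}=e_{i+3}$ with indices mod 7. The triads $(i,i+1,i+3)$ are the lines of the Fano plane. With $dy_{pqr}=dy_p\wedge dy_q\wedge dy_r$, the group $G_2$ is the stabilizer of
\be
\varphi=\sum_{i=1}^7\varphi^i=dy_{124}+dy_{235}+dy_{346}+dy_{457}+dy_{561}+dy_{672}+dy_{713}\,. \label{phi}
\ee
We need two other ways of writing this form. The first is
\be
\begin{gathered}
\varphi=dy_{124}+dy_1\wedge\omega_1+dy_2\wedge\omega_2+dy_4\wedge\omega_4\,,\\
\omega_1=dy_{56}+dy_{37}\,,\qquad \omega_2=dy_{35}+dy_{67}\,,\qquad \omega_4=dy_{63}+dy_{57}\,.
\end{gathered}\label{phiH}
\ee
The second uses $z_1=y_1+iy_3$, $z_2=y_2+iy_6$, $z_3=y_4+iy_5$:
\be
\varphi=dy_7\wedge J+{\rm Re}\,\Omega\,,\qquad J=dy_{13}+dy_{26}+dy_{45}\,,\qquad \Omega=dz_1\wedge dz_2\wedge dz_3\,. \label{phiC}
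\ee

The following facts are standard \cite{JoyceBook}. The group $G_2$ preserves the cross product $u\times v={\rm Im}(uv)$, which satisfies $|u\times v|=|u\wedge v|$. It is transitive on unit vectors, with stabilizer $SU(3)$, and on orthonormal pairs. It is also transitive on associative 3-planes, those closed under the cross product, with stabilizer $SO(4)$. As representations of $G_2$, the spinors are ${\bf 1}\oplus\R^7$, and $\Lambda^3\R^7\cong{\rm Sym}^2\R^7\oplus\R^7$.

\medskip\noindent{\it The code}

\noindent The seven lines are the words of weight 3 in the cyclic Hamming code. Their complements, together with zero, form the dual code $\cC\cong\Z_2^3$. A word $c\in\cC$ acts by $y_p\to(-1)^{c_p}y_p$. A wedge product of the $dy_p$ is invariant under $\cC$ exactly when its indices form a Hamming word. So the invariant 3-forms are spanned by the $\varphi^i$, and there are no invariant forms of degree 1, 2 or 5.

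The signed permutations that preserve $\varphi$ form a group $\cC\cdot PSL(2,7)$ of order 1344, which induces all collineations of the Fano plane \cite{Coxeter}. Since its elements preserve the sum \eqref{phi}, they permute the $\varphi^i$ without changing signs. The linear parts of all our examples lie in this group.

\medskip\noindent{\it Flat quotients}

\noindent By a flat quotient we mean $X=\TT^7/\Gamma$, where $\Gamma$ is a finite group of affine maps whose linear parts lie in $G_2$ and have no common fixed vector. Pure translations are absorbed in the lattice, so $\Gamma$ can be identified with its group of linear parts. Then $\R^{1,3}\times X$, with vanishing 4-form and the spin structure defined by $\varphi$, is a solution of 11d supergravity with exactly $\cN=1$ supersymmetry.

The massless bulk fields are the $\Gamma$-invariant constant modes on $\TT^7$. They form the gravity multiplet, $b_2$ vector multiplets and $b_3$ chiral multiplets \cite{PT}, where $b_p=\dim(\Lambda^p\R^7)^\Gamma$. If $\chi(h)$ is the trace of $h$ on $\R^7$ and $\langle\,\cdot\,\rangle$ is the average over $\Gamma$, then
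\be
b_1=\langle\chi(h)\rangle\,,\qquad b_2=\hf\langle\chi(h)^2-\chi(h^2)\rangle\,,\qquad b_3=b_1+\hf\langle\chi(h)^2+\chi(h^2)\rangle\,. \label{betti}
\ee
If $\Gamma$ acts freely, $X$ is smooth and there are no other massless fields. On an orbifold there are further fields at the singularities. We do not count these, just as they are not counted in \cite{GKLY,IIB}.

Classically $W=0$ and $K=-3\log{\rm Vol}(X)$, up to a constant \cite{BW}. The 3-form $\sum t^i\varphi^i$ has volume proportional to $(t^1\cdots t^7)^{1/3}$, since each point lies on three lines. Hence \emph{if the invariant 3-forms are spanned by disjoint sums of $n_1,\dots,n_k$ of the $\varphi^i$, the K\"ahler potential is \eqref{split}.}

\section{Twisted 7-tori and the Jacobi identities}\label{sec3}

A twist compatible with $\cC$ replaces the $dy_p$ by 1-forms $\eta_p$ with
\be
d\eta_p=\sum_{(pqr)}m_{p|qr}\,\eta_q\wedge\eta_r\,, \label{twist}
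\ee
where the sum is over the three lines through $p$. The superpotential is \cite{DP}
\be
W=\hf M_{ij}T^iT^j+iG_iT^i+g_7\,,\qquad M_{ij}\,\eta_{1234567}\propto\varphi^i\wedge d\varphi^j\,, \label{W}
\ee
with real fluxes $G_i$ and $g_7$. If the lines $i$ and $j$ meet at $p$, and $(pqr)$ is the third line through $p$, then $M_{ij}$ is proportional to $m_{p|qr}$. The diagonal entries vanish.

Every symmetric matrix with zero diagonal thus defines constants $m_{p|qr}$. But the forms $\eta_p$ exist only if $d^2\eta_p=0$. These Jacobi identities are 28 quadratic conditions on $M_{ij}$, and their failure is a net Kaluza-Klein monopole charge \cite{DG}.

In a supersymmetric Minkowski vacuum $W=\partial_iW=0$. The real part of the second equation is $M_{ij}t^j=0$, with $t^j={\rm Re}\,T^j>0$, and the flat directions are the null vectors of $M$. We prove in Appendix~\ref{secA} that
\be
d^2\eta_p=0\,,\quad M_{ij}t^j=0\,,\quad t^j>0\qquad\Longrightarrow\qquad {\rm rank}\,M\le3\,. \label{rank}
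\ee
\emph{Without sources there are at least four flat directions.} The matrices of \cite{GKLY} have rank 6 or 5. They define valid 4d supergravity models, but they violate the Jacobi identities for every assignment of the moduli to the lines. From now on we set the twist to zero.

\section{Orbifolds with 1 and 2 flat directions}\label{sec4}

\subsection{The cyclic code and the $(7)$ split}\label{sec41}

We let a codeword determine both the signs and the shifts. On $\TT^7=\R^7/\Z^7$ define
\be
(\gamma_c\,y)_p=(-1)^{c_p}y_p+\hf c_{p+1}\quad(c\in\cC)\,,\qquad (Py)_p=y_{p+1}\,. \label{code}
\ee
Half-shifts commute with sign changes on this torus, so $\gamma_c\gamma_{c'}=\gamma_{c+c'}$. The code is cyclic, and $P\gamma_cP^{-1}=\gamma_{Pc}$. We obtain a group $\Gamma=\Z_2^3\rtimes\Z_7$ of order 56 which preserves $\varphi$. Since $P$ permutes the $\varphi^i$ cyclically, the only invariant 3-form is $\varphi$. Hence $b_1=b_2=0$, $b_3=1$ and
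\be
K=-7\log(T+\overline T)\,.
\ee

A nonzero word of $\cC$ is not constant, so it has a position with $c_p=0$ and $c_{p+1}=1$. There $\gamma_c$ acts as $y_p\to y_p+\hf$, and therefore $\cC$ acts freely. A nontrivial stabilizer must then have order 7, and it is conjugate to $\langle P\rangle$, whose fixed set is $y_1=\dots=y_7$. The singular set of $X$ is a \emph{single circle}, with transverse space $\CC^3/\Z_7$.

\subsection{The $(6,1)$ and $(4,3)$ splits}

\noindent{\it $(6,1)$ split}

\noindent Take $(y_1,y_2,y_4)$ modulo integer vectors with even sum, and take the octonion $q=y_3e_3+y_5e_5+y_6e_6+y_7e_7$ modulo $\Z^4$. Define
\be
\begin{aligned}
\kappa_1(y_1,y_2,y_4;q)&=(y_1+\hf,\ \hf-y_2,\ -y_4;\ e_1q)\,,\\
\kappa_2(y_1,y_2,y_4;q)&=(-y_1,\ y_2+\hf,\ \hf-y_4;\ e_2q)\,,\\
\kappa_4(y_1,y_2,y_4;q)&=(\hf-y_1,\ -y_2,\ y_4+\hf;\ e_4q)\,.
\end{aligned}
\ee
On the first three coordinates these are the screw motions of Hantzsche and Wendt \cite{HW}. Multiplication by $e_a$ preserves $\omega_a$ and reverses the other two forms in \eqref{phiH}, so $\kappa_a$ preserves $\varphi$.

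The multiplication table gives $e_1(e_2(e_4q))=q$, and one finds
\be
\kappa_1\kappa_2\kappa_4=1\,,\qquad \kappa_1^2=\kappa_2^2=\kappa_4^2=\varepsilon\,,\qquad \varepsilon^2=1\,,
\ee
where $\varepsilon$ sends $y_1\to y_1+1$ and $q\to-q$. This is the quaternion group $Q_8$. The automorphism $D:e_p\to e_{2p}$ permutes the $\kappa_a$, and we take $\Gamma=Q_8\rtimes\langle D\rangle$, of order 24.

Table~\ref{tab} gives $b_3=2$. The invariant forms are $dy_{124}$ and the sum of the other six $\varphi^i$, so
\be
K=-6\log(T_1+\overline T_1)-\log(T_2+\overline T_2)\,.
\ee
The only involution in $\Gamma$ is $\varepsilon$, which acts freely. Every nontrivial stabilizer is therefore conjugate to $\langle D\rangle$, which fixes a 3-plane. All singularities are of type $A_2$, the ones that carry $SU(3)$ gauge fields in M-theory.

\medskip\noindent{\it $(4,3)$ split}

\noindent Let $\Gamma$ be the subgroup of $\cC\cdot PSL(2,7)$ that maps $e_7$ to $\pm e_7$. It has order 192 and acts linearly on $\R^7/\Z^7$. It contains $\cC$ and has two orbits on the lines: the three through the point 7, and the other four. Hence $b_1=b_2=0$, $b_3=2$ and
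\be
K=-4\log(T_1+\overline T_1)-3\log(T_2+\overline T_2)\,.
\ee
This orbifold is more singular than the previous two, since all of $\Gamma$ fixes the origin.

\begin{table}[t]
\centering
\begin{tabular}{c|rrrrrr|c}
order of $h$ & 1 & 2 & 3 & 4 & 6 & 8 & \\
$\chi(h)$ & 7 & $-1$ & 1 & $-1$ & $-1$ & 1 & \\
$\chi(h^2)$ & 7 & 7 & 1 & $-1$ & 1 & $-1$ & $(b_1,b_2,b_3)$\\ \hline
$Q_8\rtimes\Z_3$ & 1 & 1 & 8 & 6 & 8 & 0 & $(0,1,2)$\\
$SD_{16}$ & 1 & 5 & 0 & 6 & 0 & 4 & $(0,1,3)$\\
$S_4$ & 1 & 9 & 8 & 6 & 0 & 0 & $(0,0,3)$
\end{tabular}
\caption{\footnotesize The lower rows give the number of elements of each order. The traces are read off from the generators in the text; in these three groups they depend only on the order. The Betti numbers follow from \eqref{betti}.}
\label{tab}
\end{table}

\section{Smooth manifolds with 3 flat directions}\label{sec5}

\subsection{The $(4,2,1)$ manifold}\label{sec51}

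We start from $\R\times\TT^6$. The coordinate on $\R$ is $y_1$, the pair $(y_2,y_4)$ is taken modulo $\Z^2+\Z(\hf,\hf)$, and $(y_3,y_5,y_6,y_7)$ is taken modulo $\Z^4$. With $y=(y_1;\,y_2,y_4;\,y_3,y_5,y_6,y_7)$, define
\be
\begin{aligned}
\sigma_1(y)&=(-y_1;\ \ y_4,\ y_2;\ \ y_3+\hf,\ -y_6,\ -y_5,\ -y_7)\,,\\
\sigma_2(y)&=(1-y_1;\ \ y_2+\tfrac14,\ -y_4;\ \ y_5,\ -y_3,\ y_7,\ -y_6)\,,
\end{aligned}\label{gen421}
\ee
and let $X_{421}=(\R\times\TT^6)/\langle\sigma_1,\sigma_2\rangle$. The linear parts of both maps preserve the lattice. They act on the 2-forms in \eqref{phiH} as
\be
\sigma_1^*(\omega_1,\omega_2,\omega_4)=(-\omega_1,\omega_4,\omega_2)\,,\qquad \sigma_2^*(\omega_1,\omega_2,\omega_4)=(-\omega_1,\omega_2,-\omega_4)\,.
\ee
They act in the same way on $(dy_1,dy_2,dy_4)$, with determinant 1, so they preserve $\varphi$.

\medskip\noindent{\it The action is free}

\noindent Put $\theta=\sigma_2^2$, so that
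\be
\theta(y)=(y_1;\ \ y_2+\hf,\ y_4;\ \ -y_3,\ -y_5,\ -y_6,\ -y_7)\,.
\ee
We have $\theta^2=\sigma_1^2=1$. The maps $\sigma_1\theta$ and $\theta\sigma_1$ differ by $(\hf,-\hf)$ in $(y_2,y_4)$ and by 1 in $y_3$, so they are equal on the torus. Thus $\theta$ is central. The quotient of the group by $\langle\theta\rangle$ is the infinite dihedral group generated by $y_1\to-y_1$ and $y_1\to1-y_1$. In particular the action is discrete and $X_{421}$ is compact.

An element that translates $y_1$ has no fixed point. Every other nontrivial element is conjugate to $\theta$, $\sigma_1$, $\sigma_1\theta$, $\sigma_2$ or $\sigma_2\theta$. The function $y_2+y_4$ is well defined mod 1, and both $\theta$ and $\sigma_1\theta$ shift it by $\hf$. The map $\sigma_1$ shifts $y_3$ by $\hf$. Finally $\sigma_2$ and $\sigma_2\theta$ square to $\theta$. None of the five has a fixed point, so \emph{$X_{421}$ is a smooth compact manifold.}

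\medskip\noindent{\it The massless spectrum}

\noindent Let $A$ and $B$ be the linear parts of $\sigma_1$ and $\sigma_2$. Their product $R=AB$ is
\be
R(y)=(y_1;\ \ -y_4,\ y_2;\ \ y_5,\ -y_7,\ y_3,\ y_6)\,.
\ee
It satisfies $R^4=B^2$, $R^8=1$ and $ARA=BA=B^2R^{-1}=R^3$. So $X_{421}$ is a flat quotient with $\Gamma=SD_{16}$, the semidihedral group of order 16. Its involutions are $R^4$ and the four conjugates $AR^{2j}$ of $A$. Its elements of order 4 are $R^{\pm2}$ and the four conjugates $AR^{2j+1}$ of $B$.

Table~\ref{tab} gives $(b_1,b_2,b_3)=(0,1,3)$. The three invariant forms are visible in \eqref{phiH}:
\be
dy_2\wedge\omega_2+dy_4\wedge\omega_4\,,\qquad dy_1\wedge\omega_1\,,\qquad dy_{124}\,.
\ee
They contain four, two and one of the $\varphi^i$. The massless spectrum consists of the gravity multiplet, one abelian vector multiplet, and three neutral chiral multiplets with
\be
K=-4\log(T_1+\overline T_1)-2\log(T_2+\overline T_2)-\log(T_3+\overline T_3)\,. \label{K421}
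\ee

\subsection{The $(3,3,1)$ manifold}

We now use the coordinates of \eqref{phiC}, with each $z_j$ taken modulo $\Z+i\Z$ and $y_7$ modulo 1. With $w=\frac14+\frac i2$, define
\be
\begin{aligned}
\theta_1(z;y_7)&=(z_1+\hf,\ \hf-z_2,\ -z_3;\ \ y_7)\,,\\
\theta_2(z;y_7)&=(-z_1,\ z_2+\hf,\ \hf-z_3;\ \ y_7)\,,\\
\rho(z;y_7)&=(z_2,\ z_3,\ z_1;\ \ y_7+\tfrac13)\,,\\
\sigma(z;y_7)&=(w-\bar z_2,\ w-\bar z_1,\ w-\bar z_3;\ \ -y_7)\,.
\end{aligned}\label{gen331}
\ee
The quotient of the 6-torus by $\theta_1$ and $\theta_2$ is a flat Calabi-Yau threefold of Igusa's type, see \cite{OS}. The first three maps preserve $dy_7$, $J$ and $\Omega$. The last one sends them to $-dy_7$, $-J$ and $\overline\Omega$. All four preserve $\varphi$.

The maps $\theta_1$, $\theta_2$ and $\theta_1\theta_2=(\hf-z_1,-z_2,z_3+\hf;\,y_7)$ are involutions, and $\rho$ permutes them cyclically. Using $w-\bar w=i$ and $w+\bar w=\hf$ one finds
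\be
\rho^3=\sigma^2=1\,,\qquad \sigma\rho\sigma=\rho^{-1}\,,\qquad \sigma\theta_1\sigma=\theta_2\,.
\ee
Hence $\Gamma=\Z_2^2\rtimes S_3=S_4$. Every nontrivial element of $S_4$ has a power conjugate to $\theta_1$, $\rho$ or $\sigma$. These shift ${\rm Re}\,z_1$ by $\hf$, $y_7$ by $\frac13$ and ${\rm Im}\,z_3$ by $\hf$, respectively. So $X_{331}=\TT^7/S_4$ is smooth.

Table~\ref{tab} gives $(b_1,b_2,b_3)=(0,0,3)$. The invariant forms are $dy_7\wedge J$, ${\rm Re}\,\Omega-dy_{124}$ and $dy_{124}$. Apart from the gravity multiplet, the only massless fields are three chiral multiplets with
\be
K=-3\log(T_1+\overline T_1)-3\log(T_2+\overline T_2)-\log(T_3+\overline T_3)\,.
\ee

\section{General flat quotients}\label{sec6}

In this section $\Gamma$ is the group of an arbitrary flat quotient. It need not consist of signed permutations.

\medskip\noindent{\it The list \eqref{list} is complete}

\noindent Decompose $\R^7$ into $k$ orthogonal real irreducible summands. Since $b_1=0$, the number $b_3$ counts invariant quadratic forms. It equals $k$ if the summands are inequivalent, and exceeds $k$ otherwise. Two equivalent summands require $k\ge3$, because 7 is odd. So for $b_3\le3$ the summands are inequivalent and $b_3=k$.

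The cross product restricts their dimensions. An invariant 2-plane gives an invariant line, which excludes $5+2$ and $3+2+2$. Two orthogonal invariant lines give a third, which excludes $5+1+1$. Five cases remain.

Rescaling the summands separately commutes with $\Gamma$. Therefore each component of $\varphi$ that is homogeneous under these rescalings is invariant. In each case we find $k$ such components, so they span the invariant 3-forms.

\begin{itemize}
\item For dimension $7$ the only component is $\varphi$, and the split is $(7)$.
\item For $6+1$ we rotate the line to $e_7$. Then \eqref{phiC} gives the split $(4,3)$.
\item For $4+3$, let $U$ be the 3-plane. Every element of $\Lambda^2U$ is decomposable, so the cross product maps $\Lambda^2U$ onto an invariant 3-plane, which must be $U$. Thus $U$ is associative, and \eqref{phiH} gives the split $(6,1)$.
\item For $4+2+1$ we rotate the 2-plane to the span of $e_2,e_4$. The line is then spanned by $e_2\times e_4=e_1$, and \eqref{phiH} gives the split $(4,2,1)$.
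\item For $3+3+1$ we rotate the line to $e_7$. The complex structure on $\R^6$ commutes with $\Gamma$ up to sign. It cannot preserve a 3-plane, so it exchanges the two 3-planes. We can therefore choose unitary coordinates in which they are $\R^3$ and $i\R^3$. Then $\varphi=dy_7\wedge J+{\rm Re}(e^{i\psi}\Omega)$ for some phase $\psi$. This has five homogeneous components unless $e^{4i\psi}=1$. Since $b_3=3$, the phase can be removed by $z\to i^jz$, and the split is $(3,3,1)$.
\end{itemize}

\medskip\noindent{\it The coefficient 5 never occurs}

\noindent Now let the number of moduli be arbitrary. If $\Gamma$ has no invariant line, it has no invariant 2-plane either. The dimensions are then $7$ or $4+3$, and the split is $(7)$ or $(6,1)$.

Suppose instead that there is an invariant line, with coordinate $y_7$. Its sign character occurs only once in $\R^7$, since the cross product of two vectors with this character would be an invariant vector. The line is therefore orthogonal to the complementary $\R^6$ in every invariant metric. Write a general invariant $G_2$ form as $dy_7\wedge\beta_2+\beta_3$. The forms $\beta_2$ and $\beta_3$ on $\R^6$ depend linearly on two disjoint sets of moduli.

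If $L\,dy_7$ has unit length, then $(\beta_2/L,\beta_3)$ is an $SU(3)$ structure, with some volume $v$. We have $\beta_2\wedge\beta_2\wedge\beta_2\propto L^3v$, while Hitchin's quartic invariant of $\beta_3$ is proportional to $v^2$ \cite{Hitchin}. Hence
\be
e^{-K}\propto(Lv)^3\propto(\text{cubic in }\beta_2)\times(\text{quartic in }\beta_3)\,.
\ee
A linear factor cannot divide both polynomials, so its multiplicity is at most 4. Thus \emph{no flat quotient has $n_a=5$}.

\medskip\noindent{\it Three moduli is the minimum for a smooth quotient}

\noindent In Appendix~\ref{secB} we prove that $\Gamma$ cannot act freely if the dimensions are $7$, $4+3$ or $6+1$. Therefore
\be
X\ \text{smooth and flat}\qquad\Longrightarrow\qquad b_3\ge3\,. \label{bound}
\ee
The singularities in Sec.~\ref{sec4} cannot all be removed by another choice of group, lattice or shifts. The manifolds of Sec.~\ref{sec5} attain the bound, and they realize both K\"ahler potentials that it allows.

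Appendix~\ref{secC} extends the argument to curved manifolds. A smooth source-free realization of $(7)$, $(6,1)$ or $(5,2)$ by a torsion-free $G_2$ structure would need the full holonomy group $G_2$.

\section{Inflation and the seven targets}\label{sec7}

\subsection{The uplift}

We lift the flat directions with a nilpotent superfield $S$ \cite{MS,KLRY}, in the form given in \cite{Seq}:
\be
K=-\sum_an_a\log(T_a+\overline T_a)+\frac{F_S^2\,S\overline S}{F_S^2+V_{\rm infl}}\,,\qquad W=(W_0+F_SS)\prod_a(2T_a)^{n_a/2}\,. \label{uplift}
\ee
Write $T_a=c_ae^{u_a+i\vartheta_a}$, with $|\vartheta_a|<\pi/2$. The constants $c_a>0$ set the size of $X$ at the end of inflation. At $S=0$,
\be
D_aW=n_aW\,\frac{\overline T_a-T_a}{2T_a(T_a+\overline T_a)}\,,\qquad K^{a\bar a}|D_aW|^2=n_a|W|^2\sin^2\vartheta_a\,.
\ee
With $\Lambda=F_S^2-3W_0^2$, the scalar Lagrangian is therefore
\be
{\cal L}=-\sum_a\frac{n_a}{4}\,\frac{(\partial u_a)^2+(\partial\vartheta_a)^2}{\cos^2\vartheta_a}-\frac{\Lambda+V_{\rm infl}+W_0^2\sum_an_a\sin^2\vartheta_a}{\prod_a\cos^{n_a}\vartheta_a}\,. \label{L}
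\ee

\subsection{E-models, T-models and their stability}

Choose a nonempty subset $I$ of the moduli, and put
\be
n=\sum_{a\in I}n_a\,,\qquad u=\frac1n\sum_{a\in I}n_au_a\,,\qquad \delta_a=\begin{cases}u_a-u\,,&a\in I\,,\\ u_a\,,&a\notin I\,.\end{cases}
\ee
We take
\be
V_{\rm infl}=m^2f(u)+\frac{\mu^2}{4}\sum_an_a\delta_a^2\,,\qquad f(u)=(1-e^{-u})^2\quad\text{or}\quad\tanh^2\frac u2\,. \label{Vinfl}
\ee
The second term merges the moduli in $I$ and freezes the others. This idea is from \cite{KLWY17,KLRY}, and it was applied to the $(4,2,1)$ split in \cite{IIB}. Writing the term in the logarithms $u_a$ makes the transverse masses independent of the inflaton.

The Lagrangian is even in each $\vartheta_a$. At $\vartheta_a=0$ it is also even under $\delta\to-\delta$, because
\be
\sum_an_a(\partial u_a)^2=n(\partial u)^2+\sum_an_a(\partial\delta_a)^2\,.
\ee
Hence $\vartheta_a=\delta_a=0$ solves the transverse equations exactly, and the transverse fluctuations do not mix with the inflaton or the metric at linear order. The canonical inflaton is $\phi=\sqrt{n/2}\,u$, with
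\be
V=\Lambda+m^2\Big(1-e^{-\sqrt{2/n}\,\phi}\Big)^2\qquad\text{or}\qquad V=\Lambda+m^2\tanh^2\frac{\phi}{\sqrt{2n}}\,.
\ee
These are the E-model and the T-model with $3\alpha=n$.

The fields $\delta_a$ have mass $\mu$, which we take larger than the Hubble rate $H$. Expanding \eqref{L} to second order in $\vartheta_a$, including the kinetic term of the background, gives $m_{\vartheta_a}^2=2V+4W_0^2-\dot u_a^2$. With $\epsilon=-\dot H/H^2$ we have $V=(3-\epsilon)H^2$ and $\dot u_a^2\le\dot u^2=4\epsilon H^2/n$. Since $n\ge1$,
\be
m_{\vartheta_a}^2\ \ge\ 6(1-\epsilon)H^2+4W_0^2\,.
\ee
All transverse masses squared are positive as long as inflation lasts, for every $W_0$.

On $X_{421}$ the seven nonempty subsets of $\{4,2,1\}$ give each of the values
\be
3\alpha=1,\,2,\,3,\,4,\,5,\,6,\,7
\ee
exactly once. Since $X_{421}$ is smooth, this stability analysis covers every modulus of the compactification.

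\section{Consequences for B-mode searches}\label{sec8}

At leading order in the number of e-foldings, these models predict \cite{KLR}
\be
n_s\approx1-\frac2{N_e}\,,\qquad r\approx\frac{12\alpha}{N_e^2}\,.
\ee
The seven values of $r$ are those of \cite{FK,GKLY}, but their origins now differ, as shown in Table~\ref{tab2}.

\begin{table}[h]
\centering
\begin{tabular}{c|c|l|c}
$3\alpha$ & $10^3\,r$ & as a single coefficient $n_a$ & as a trajectory on $X_{421}$\\ \hline
7 & 9.3 & only on orbifolds, split $(7)$ & $4+2+1$\\
6 & 7.9 & only on orbifolds, split $(6,1)$ & $4+2$\\
5 & 6.6 & impossible & $4+1$\\
4 & 5.3 & smooth, $X_{421}$ & $4$\\
3 & 4.0 & smooth, $X_{331}$ & $2+1$\\
2 & 2.6 & smooth, $X_{421}$ & $2$\\
1 & 1.3 & smooth, $X_{421}$ and $X_{331}$ & $1$
\end{tabular}
\caption{\footnotesize The origin of the seven targets in flat quotients. The values of $r$ are at leading order, for $N_e=55$.}
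\label{tab2}
\end{table}

The four lower targets can be fixed by the kinetic term of a single modulus of a smooth manifold. The two upper ones can be fixed in this way on an orbifold. The target $3\alpha=5$ arises only when the inflaton potential aligns different moduli.

The classification concerns kinetic terms only. It therefore applies also to recent versions of these models with larger $n_s$, where the targets become curves $r\approx3\alpha(1-n_s)^2$ \cite{Waterfall}.

\section{Summary}\label{sec9}

The octonion superpotentials of \cite{GKLY} cannot come from a twisted torus without sources. Three of their four K\"ahler potentials, including the one for the top target, are obtained without flux from orbifolds by octonion automorphisms. The fourth, $(5,2)$, does not occur for any flat quotient. The complete list for at most three moduli is \eqref{list}.

The generators \eqref{gen421} and \eqref{gen331} define smooth compact manifolds with three moduli, the smallest number possible in the flat case. The first has the K\"ahler potential \eqref{K421}, obtained in \cite{IIB} from non-geometric fluxes, and it supports all seven targets.

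Several questions remain open. The uplift \eqref{uplift} has no 11d derivation, and we have not studied quantum corrections or the separation of $H$ from the Kaluza-Klein scale. For the orbifolds, the fields at the singularities need a separate analysis. We also do not know whether a smooth curved manifold with $b_3=1$ or $2$ exists.

\appendix

\section{The rank of a source-free twist}\label{secA}

We prove \eqref{rank}, using two published results. A homogeneous Ricci-flat Riemannian metric is flat \cite{AK}. A left-invariant metric is flat exactly when the Lie algebra is an orthogonal sum $\mathfrak b\oplus\mathfrak u$ of an abelian subalgebra $\mathfrak b$ and an abelian ideal $\mathfrak u$, with ${\rm ad}\,x$ skew for all $x\in\mathfrak b$ \cite{Milnor}.

By the Jacobi identities, \eqref{twist} defines a Lie algebra $\mathfrak g$ with basis $e_p$, on which $\cC$ acts by automorphisms. We rescale the $\eta_p$ so that all $t^i=1$, which does not change the rank of $M$. The 4-form $d\varphi$ is $\cC$-invariant and $\varphi^i\wedge d\varphi=0$ for all $i$, so $d\varphi=0$. Also $d{*\varphi}=0$, since there is no invariant 5-form. As noted in \cite{DP}, the form $\varphi$ is then parallel. The metric is Ricci-flat, and hence flat.

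Let $\mathfrak a=[\mathfrak g,\mathfrak g]^\perp$. Since $\mathfrak b$ acts by skew maps, $\mathfrak a$ is the sum of $\mathfrak b$ and a central subspace of $\mathfrak u$. So $\mathfrak a$ and $[\mathfrak g,\mathfrak g]$ are both abelian, and $\mathfrak a$ acts by skew maps. The space $\mathfrak a$ is $\cC$-invariant and the $e_p$ have distinct characters, so $\mathfrak a$ is spanned by some of the $e_p$. For $x\in\mathfrak a$ the Koszul formula gives $\nabla_x={\rm ad}\,x$. Since $\nabla\varphi=0$, the map ${\rm ad}\,x$ lies in the Lie algebra of $G_2$.

By \eqref{twist}, for $e_p\in\mathfrak a$ the map ${\rm ad}\,e_p$ is a sum of rotations in the three planes $(e_q,e_r)$, where $(pqr)$ is a line. Suppose that two basis vectors $e_p,e_q\in\mathfrak a$ are not central. Since $[e_p,e_q]=0$, both ${\rm ad}\,e_p$ and ${\rm ad}\,e_q$ vanish on the span of $e_p,e_q,e_r$. They are then nonzero elements of the $\mathfrak{su}(2)$ that fixes this associative plane. They are not proportional, because they pair the other four basis vectors differently. So they do not commute, which contradicts $[e_p,e_q]=0$.

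Thus at most one $e_p\in\mathfrak a$ is not central, and the only nonzero constants are of the form $m_{r|pq}$. Such a constant corresponds to $M_{ij}$ with $i,j$ the two lines through $r$ that miss $p$. Hence $M$ is supported on the $4\times4$ block of lines that miss $p$. This block has the null vector $(1,1,1,1)$, and ${\rm rank}\,M\le3$.

\section{Smooth flat quotients have at least three moduli}\label{secB}

\noindent{\it A fixed point criterion}

\noindent We use a standard averaging argument. \emph{Let a finite group act on $\TT^d$ by $h(y)=A_hy+s_h$. Let $Q$ be a normal subgroup whose linear parts have no common fixed vector. Then every element of prime order not dividing $|Q|$ has a fixed point.}

To see this, note that $\sum_{h\in Q}A_h=0$ and $s_{gh}=s_g+A_gs_h$. Put $s=\sum_{h\in Q}s_h$. Summing the shifts over the coset $gQ=Qg$ in two ways gives
\be
|Q|\,s_g+A_gs=s\,.
\ee
The set of points with $|Q|\,y=s$ is therefore invariant under the whole group. It has $|Q|^d$ elements, and the statement follows.

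Now suppose that $\Gamma$ acts freely and $b_3\le2$. The fundamental group $\pi$ acts freely on $\R^7$ by isometries, with linear parts in $\Gamma$. By Sec.~\ref{sec6} there are three cases.

\medskip\noindent{\it Dimension $7$}

\noindent Hiss and Szczepa\'nski proved that the holonomy representation of a compact flat manifold of dimension greater than one is reducible \cite{HS}. This excludes the first case.

\medskip\noindent{\it Dimensions $4+3$}

\noindent The 3-plane $U$ is associative, so $\Gamma\subset SO(4)$. The elements of $SO(4)$ that act trivially on $U$ form a normal subgroup $SU(2)$, whose nontrivial elements have no eigenvalue 1 on $U^\perp$. Let $N=\Gamma\cap SU(2)$.

The group $\Gamma/N$ is an irreducible rotation group of $U$. The character of $\R^7$ is integral, and $U$ is its only complex constituent of dimension 3, so the character of $U$ is rational. This excludes the icosahedral group. Hence $\Gamma/N$ is $A_4$ or $S_4$. It contains a normal subgroup $V_4=\Z_2^2\subset A_4$, whose elements sum to zero on $U$.

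Let $\pi_N\subset\pi$ consist of the elements with linear part in $N$. Their translation along $U$ defines a homomorphism $\tau:\pi_N\to U$, which is compatible with conjugation. An element of $\ker\tau$ with nontrivial linear part would have a fixed point. So $\ker\tau$ consists of translations, and $N$ is a $\Gamma$-equivariant quotient of the abelian group $\tau(\pi_N)$.

As an abelian subgroup of $SU(2)$, the group $N$ is cyclic, and each element of $\Gamma/N$ either fixes it or inverts it. Since $A_4$ has no subgroup of index 2, it acts trivially. The relation $\sum_{v\in V_4}vx=0$ for $x\in\tau(\pi_N)$ now shows that $|N|$ divides 4.

The preimage $Q$ of $V_4$ in $\Gamma$ is thus a normal subgroup whose order is a power of 2. It has no fixed vector in $U$. Its fixed space in $U^\perp$ is $\Gamma$-invariant, and is not all of $U^\perp$, because cross products of vectors in $U^\perp$ span $U$. So $Q$ has no fixed vector at all. By the criterion, an element of order 3 in $\Gamma$ has a fixed point, which is a contradiction.

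\medskip\noindent{\it Dimensions $6+1$}

\noindent The group $\Gamma$ acts on the line by a nontrivial sign character. Its kernel $\Gamma_0$ lies in $SU(3)$, and the other elements of $\Gamma$ are antilinear on $\R^6=\CC^3$. The projector onto the line is a rational combination of elements of $\Gamma$. So the lattice has discrete image in the line, and meets $\R^6$ in a lattice of rank 6.

It follows that $\pi$ acts on the line through an infinite dihedral group. The kernel of this action acts freely on $\R^6$, with quotient $\TT^6/N$. Here $N\subset\Gamma_0$ is normal in $\Gamma$, and $\Gamma_0/N$ is cyclic. By freeness every element of $N$ has an eigenvalue 1 on $\CC^3$. Its eigenvalues are then $(1,\lambda,\bar\lambda)$, so the character of $N$ on $\CC^3$ is real.

If $N$ is trivial, $\Gamma$ has a cyclic subgroup of index 2. Its real irreducible representations then have dimension at most 4, which is too small. So $N$ is nontrivial, and by irreducibility it has no fixed vector in $\R^6$. By Clifford's theorem, all complex irreducible constituents of the restriction to $N$ have the same dimension, which is 3 or 1.

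In the first case $\CC^3$ is irreducible, of odd dimension and with real character, so $N$ is an irreducible subgroup of $SO(3)$. Its traces on $\R^6$ are integers, so it is $A_4$ or $S_4$. The criterion, applied to $\TT^6$ with $Q=V_4$, gives a fixed point.

In the second case $\CC^3$ is a sum of three nontrivial characters with product 1, and this set is closed under complex conjugation. A non-real pair would make the third character trivial. So all three are real and distinct, and $N$ is the group of diagonal sign matrices in $SU(3)$. By irreducibility $\Gamma$ permutes the three coordinate axes transitively, and so does its subgroup $\Gamma_0$ of index 2. A generator $g$ of $\Gamma_0$ modulo $N$ is then a 3-cycle with phases. Since $\det g=1$, the phases can be absorbed in the basis.

Thus $\Gamma_0=A_4$ acts by real matrices, and its invariant real 3-planes are the planes $e^{i\psi}\R^3$. An element of $\Gamma$ outside $\Gamma_0$ maps $\R^3$ to one of them, say $e^{i\psi}\R^3$. Being antilinear, it preserves $e^{i\psi/2}\R^3$. This plane is invariant under all of $\Gamma$, which contradicts irreducibility. The proof of \eqref{bound} is complete.

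\section{Curved manifolds with smaller holonomy}\label{secC}

Let $X$ be a smooth compact manifold with a torsion-free $G_2$ structure and $b_1=0$. If it is not flat and its holonomy is not all of $G_2$, its universal cover is $\R^3\times K3$, or $\R\times Y$ with $Y$ a Calabi-Yau threefold \cite{JoyceBook}. A parallel splitting of the tangent bundle splits $\varphi$ into parallel components, which are independent in cohomology.

For $\R^3\times K3$, the fundamental group acts on the associative factor $\R^3$ as an orientation-preserving crystallographic group. Suppose that its point group is irreducible, and hence $A_4$ or $S_4$. By the criterion of Appendix~\ref{secB}, a rotation of order 3 then fixes a point of $\R^3$. The stabilizer of this point in $\pi_1(X)$ is a finite group, of order divisible by 3, that acts freely on $K3$ and preserves its orientation. This is impossible, because the signature $-16$ is not divisible by 3. So the point group is reducible, the tangent bundle splits as $1+2+4$, and $b_3\ge3$.

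For $\R\times Y$, the two terms of \eqref{phiC} are parallel, so $b_3\ge2$. If $b_3=2$ they span the cohomology, and the split is $(4,3)$.

Together with \eqref{bound}, this shows that $(7)$, $(6,1)$ and $(5,2)$ do not occur on any smooth $X$ whose holonomy is a proper subgroup of $G_2$.

\end{document}
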